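\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The K\"ahler-Ricci flow and conics on del Pezzo surfaces]
{Convergence of the K\"ahler-Ricci flow and pencils of conics on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Heier's theorem on the exponential convergence of the
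K\"ahler-Ricci flow on del Pezzo surfaces of degree five and four. Multiplier
ideal sheaves are replaced by the Poisson-Jensen formula, applied along two
pencils of conics. The proof covers every surface of degree four.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$ with a K\"ahler form
$\omega\in c_1(X)$. Write
\[
dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad
\omega_u=\omega+dd^cu,\qquad V=\int_X\omega^n .
\]
Define $\hat f$ by $\Ric(\omega)-\omega=dd^c\hat f$ and
$\int_Xe^{\hat f}\omega^n=V$. The K\"ahler-Ricci flow starting at $\omega$ is the
family of K\"ahler forms $\omega_{\phi(t)}$, where
\begin{equation}\label{flow}
\dot\phi=\log\frac{\omega_\phi^n}{\omega^n}+\phi-\hat f,\qquad \phi(0)=c_0 .
\end{equation}
It is defined for all $t\geq0$ \cite{Cao}. The constant $c_0$ affects neither the
metrics nor $\nabla\dot\phi$, and we choose it as in \cite[(2.10)]{PSS}:
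\begin{equation}\label{c0}
c_0=\frac1V\int_X\hat f\,\omega^n+\int_0^\infty e^{-t}b(t)\,dt,\qquad
b(t)=\frac1V\int_X|\nabla\dot\phi|^2_{\omega_\phi}\,\omega_\phi^n .
\end{equation}
Phong, Sesum and Sturm reduced the convergence of the flow to an integral bound.

\begin{theorem}[{\cite{PSS}, \cite[\S 8.3]{PS}}]\label{PSS}
Let $\phi$ solve \eqref{flow} with $c_0$ given by \eqref{c0}. If
$\sup_{t\geq0}\int_Xe^{-p\phi}\omega^n<\infty$ for some $p>1$, then
$\omega_{\phi(t)}$ converges exponentially fast in $C^\infty$ to a
K\"ahler-Einstein metric.
\end{theorem}

Starting from this theorem, Heier \cite{Heier} proved convergence on the del Pezzo
surface of degree five, and on those of degree four whose automorphism group is
$\ZZ_2^4\rtimes\ZZ_4$, $\ZZ_2^4\rtimes(\ZZ_3\rtimes\ZZ_2)$ or
$\ZZ_2^4\rtimes(\ZZ_5\rtimes\ZZ_2)$. He takes $\omega$ invariant under $\Aut(X)$,
obtains an invariant multiplier ideal sheaf if the bound fails, and excludes its
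possible zero-sets one at a time. We start from the same theorem and prove the
bound directly, with $p=\frac98$. Only the following feature of the surfaces is
used.

\begin{definition}
Let $X$ be a del Pezzo surface. A {\it pencil of conics} is a surjective
holomorphic map $f:X\to\PP^1$ whose fibers $F$ satisfy $-K_X\cdot F=2$. A subgroup
$G\subseteq\Aut(X)$ has {\it Property (Con)} if for every $x\in X$ there are
pencils of conics $f_1,f_2$ and elements $\sigma_1,\sigma_2\in G$ such that
\begin{enumerate}
\item $(f_1,f_2):X\to\PP^1\times\PP^1$ is a local biholomorphism at $x$,
\item $f_j\circ\sigma_j=f_j$ and $\sigma_j(x)\neq x$ for $j=1,2$.
\end{enumerate}
\end{definition}

\begin{criterion}\label{crit}
Let $X$ be a del Pezzo surface, let $G\subseteq\Aut(X)$ have Property (Con), and
let $\omega$ be $G$-invariant. Then
$\sup_{t\geq0}\int_Xe^{-\frac98\phi}\omega^2<\infty$.
\end{criterion}

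The idea is that a conic has area $2$ for every metric in $c_1(X)$. If the metric
is invariant, a small disc in the conic is disjoint from a translate of the same
area, so its area is at most $1$. This bound, in two independent directions, is
enough to estimate the integral one variable at a time.

\begin{maintheorem}\label{main}
Let $(X,G)$ be one of the following.
\begin{enumerate}
\item $X$ is the blow-up of $\PP^2$ at four points in general position, and
$G=\Aut(X)$.
\item $X$ is the blow-up of $\PP^2$ at any five points in general position, and
$G\subseteq\Aut(X)$ is the group $\ZZ_2^4$ described in Facts \ref{dP}.
\end{enumerate}
Then the K\"ahler-Ricci flow starting at any $G$-invariant K\"ahler form in
$c_1(X)$ converges exponentially fast in $C^\infty$ to a K\"ahler-Einstein metric.
\end{maintheorem}

\begin{remark}
This contains the Main Theorem of \cite{Heier}, where the invariance of the
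initial metric is assumed in the construction of the sheaf and is not repeated in
the statement. As in that paper, the existence of a K\"ahler-Einstein metric is
part of the conclusion. Initial metrics without symmetry are treated in
Section \ref{comments}.
\end{remark}

Shorter arguments than that of \cite{Heier} are available, and only the proof of
Theorem \ref{main} is claimed to be new. Rubinstein \cite{Rub} showed that the
flow produces multiplier ideal sheaves with exponent less than $1$, and such
sheaves are excluded on these surfaces in \cite{HeierKE}. That route needs the
semi-continuity theorem of \cite{DK}, Nadel's coherence and vanishing theorems and
his description of one-dimensional zero-sets \cite{Nadel}, and the list of finite
subgroups of $\Aut(\PP^1)$. One can instead combine Rubinstein's estimates with
the bounds for Tian's $\alpha$-invariant \cite{Tian} found in \cite{TY,Cheltsov}.
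The proof below uses no $L^2$ estimates, vanishing theorems, Lelong numbers or log
canonical thresholds, and it classifies neither orbits nor invariant curves.
Besides Theorem \ref{PSS}, it needs only the textbook facts of
Section \ref{basic}.

Several of its ingredients have a history. Lemma \ref{disc} is the classical
one-variable step in Skoda's integrability theorem (see \cite{Skoda} and
\cite[\S4.4]{Hor}). Nadel used pencils of conics to restrict multiplier ideal
sheaves in \cite{NadelW}. The passage from an exponent $\alpha$ to a
Moser-Trudinger inequality with exponent $\frac{n+1}{n}\alpha$ is a known form of
Tian's criterion (see \cite{Berman}). Lemma \ref{envelope} obtains it from an
envelope, a device used for such inequalities by Di Nezza, Guedj and Lu
\cite{DGL}. The double covers in Section \ref{five} were used by Arezzo, Ghigi and
Pirola \cite{AGP} to construct K\"ahler-Einstein metrics.

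\section{Basic properties of del Pezzo surfaces and of potentials}\label{basic}

\begin{facts}[{\cite[\S\S8.5, 8.6]{Dol}}]\label{dP}
The blow-up of $\PP^2$ at four points in general position is unique up to
isomorphism, and its automorphism group is $S_5$. The blow-up at five points in
general position is embedded by $|-K_X|$ in $\PP^4$. In suitable coordinates its
equations are
\begin{equation}\label{quadrics}
\sum_{k=0}^4Z_k^2=\sum_{k=0}^4\lambda_kZ_k^2=0,
\end{equation}
with pairwise distinct $\lambda_k$. The sign changes of the coordinates form a
subgroup $\ZZ_2^4$ of $\Aut(X)$.
\end{facts}

Recall that a function $\psi$ is {\it $\omega$-psh} if $\rho+\psi$ is
plurisubharmonic for every local potential $\rho$ of $\omega$. For bounded
$\omega$-psh functions, products of the currents $\omega_\psi$ are taken in the
sense of Bedford and Taylor. On a surface, $\omega\wedge\omega_\psi$ and
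$\omega_\psi^2$ are then positive measures of mass $V$.

\begin{facts}\label{psh}
Let $(X,\omega)$ be a compact K\"ahler surface.
\begin{enumerate}
\item The $\omega$-psh functions with supremum $0$ form a bounded subset of
$L^1(X)$ \cite{GZ}.
\item Given a continuous function $h$, there is a largest $\omega$-psh function
$\psi\leq h$. It is bounded, and $\omega_\psi^2$ is concentrated on
$\{\psi=h\}$ (\cite[Corollary 9.2]{BT}, \cite[Lemma 2.3]{GLZ}).
\item The energy
\[
\mathcal E(u)=\frac1{3V}\int_Xu\,(\omega^2+\omega\wedge\omega_u+\omega_u^2)
\]
has derivative $\frac1V\int_X\dot u\,\omega_u^2$ along smooth paths. It is concave
on bounded $\omega$-psh functions, and for any two of them
\[
\mathcal E(u)\leq\mathcal E(v)+\frac1V\int_X(u-v)\,\omega_v^2 .
\]
These statements follow by integration by parts \cite[\S2]{BBGZ}.
\end{enumerate}
\end{facts}

\section{Proof of the criterion}

\subsection{Integration along conics}
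Let $\Delta_r=\{z\in\CC:|z|<r\}$, let $dA$ be Lebesgue measure, and let $m(u)$
denote the mean of $u$ over the unit circle. With our normalization,
$dd^c\log|z|^2$ is the unit mass at $0$.

\begin{lemma}\label{disc}
Let $u\leq0$ be a bounded subharmonic function on $\Delta_2$ with
$\int_{\Delta_2}dd^cu\leq1$. Then for $0<\alpha<1$,
\[
\int_{\Delta_{1/9}}e^{-\alpha u}\,dA\leq\frac{4\pi}{1-\alpha}\,e^{-\frac54\alpha\,m(u)} .
\]
\end{lemma}

\begin{proof}
The Poisson-Jensen formula on the unit disc reads
\[
u(z)=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{i\theta}-z|^2}\,u(e^{i\theta})\,d\theta
+\int_{\Delta_1}\log\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|^2\,dd^cu(\zeta).
\]
Let $|z|<\frac19$. The Poisson kernel is then at most $\frac54$, and both
$|1-\bar\zeta z|$ and $|z-\zeta|$ are at most $2$. Choose a probability measure
$\nu\geq dd^cu$ on $\Delta_1$. Since $u\leq0$, we get
\[
u(z)\geq\tfrac54m(u)+\int\log\Big|\frac{z-\zeta}{2}\Big|^2d\nu(\zeta).
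\]
By Jensen's inequality,
\[
e^{-\alpha u(z)}\leq e^{-\frac54\alpha\,m(u)}\int\Big|\frac{z-\zeta}2\Big|^{-2\alpha}d\nu(\zeta).
\]
Now integrate in $z$ and use $\int_{\Delta_2}|z/2|^{-2\alpha}dA=4\pi/(1-\alpha)$.
\end{proof}

\begin{proposition}\label{alpha}
Under the hypotheses of Criterion \ref{crit}, there is a constant $C$ such that
every bounded $G$-invariant $\omega$-psh function $\psi$ satisfies
\[
\int_Xe^{-\frac34\psi}\,\omega^2\leq Ce^{-\frac34\sup\psi}.
\]
\end{proposition}

\begin{proof}
We may assume $\sup\psi=0$. By compactness, it suffices to bound the integral over
some neighborhood, independent of $\psi$, of a given point $x$. Take
$f_j,\sigma_j$ as in Property (Con). Composing $f_1,f_2$ with suitably scaled
local coordinates on $\PP^1$, we get coordinates $(z,w)$ centered at $x$ on a
neighborhood $U\cong\Delta_2\times\Delta_2$. We take $U$ so small that
$U\cap\sigma_j(U)=\emptyset$ for $j=1,2$, that $\omega^2$ is comparable to
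Lebesgue measure on $U$, and that $\omega=dd^c\rho$ on $U$ with $\rho\leq0$
bounded. The function $u=\rho+\psi\leq 0$ is bounded and plurisubharmonic on $U$.

For all but finitely many $w$, the disc $D=\Delta_2\times\{w\}$ lies in a smooth
fiber $F$ of $f_2$. The positive measure $\omega|_F+dd^c(\psi|_F)$ has mass
$-K_X\cdot F=2$ and is invariant under $\sigma_2$. Since $D$ and $\sigma_2(D)$ are
disjoint subsets of $F$, the mass of $D$ is at most $1$. The same applies to
$f_1$. Thus
\[
\int_{\Delta_2}dd^cu(\cdot,w)\leq1,\qquad\int_{\Delta_2}dd^cu(z,\cdot)\leq1
\]
for all but finitely many $w$ and $z$, respectively. Averaging the second
inequality over $|z|=1$ shows that the bounded subharmonic function
\[
v(w)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta},w)\,d\theta\leq0
\]
also satisfies $\int_{\Delta_2}dd^cv\leq1$. Apply Lemma \ref{disc} to
$u(\cdot,w)$ with $\alpha=\frac34$, and then to $v$ with $\alpha=\frac{15}{16}$:
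\[
\int_{\Delta_{1/9}\times\Delta_{1/9}}e^{-\frac34u}\,dA\,dA
\leq16\pi\int_{\Delta_{1/9}}e^{-\frac{15}{16}v}\,dA
\leq1024\pi^2\,e^{-\frac{75}{64}m(v)} .
\]
Here $m(v)$ is the mean of $u$ over the torus $|z|=|w|=1$. The means of $u$ over
tori increase with the radii, so $m(v)$ is at least the mean of $u$ over
$\Delta_1\times\Delta_1$. By Facts \ref{psh}(i), the latter is bounded below
independently of $\psi$.
\end{proof}

\subsection{Raising the exponent}
Theorem \ref{PSS} requires an exponent greater than $1$. We gain a factor of
$\frac32$ by applying Proposition \ref{alpha} to an envelope.

\begin{lemma}\label{envelope}
Let $\phi$ be a smooth $\omega$-psh function, and let $\psi$ be the largest
$\omega$-psh function with $\psi\leq\frac32\phi$. Then
$\sup\psi\geq\frac32\mathcal E(\phi)$.
\end{lemma}

\begin{proof}
By Facts \ref{psh}(ii), we have $\phi-\psi=-\frac13\psi$ almost everywhere with
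respect to $\omega_\psi^2$. Hence Facts \ref{psh}(iii) gives
\[
\mathcal E(\phi)\leq\mathcal E(\psi)-\frac1{3V}\int_X\psi\,\omega_\psi^2
=\frac1{3V}\int_X\psi\,(\omega^2+\omega\wedge\omega_\psi)\leq\frac23\sup\psi .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Criterion \ref{crit}]
Put $a(t)=\frac{d}{dt}\mathcal E(\phi)=\frac1V\int_X\dot\phi\,\omega_\phi^2$. We
recall from \cite[\S2]{PSS} why $a\geq0$. Differentiating \eqref{flow} gives
$\ddot\phi=\Delta_{\omega_\phi}\dot\phi+\dot\phi$, and therefore $a'=a-b$. By
\eqref{c0}, $a(0)=\int_0^\infty e^{-s}b(s)\,ds$, so
$a(t)=\int_t^\infty e^{t-s}b(s)\,ds\geq0$. Consequently
$\mathcal E(\phi(t))\geq\mathcal E(\phi(0))=c_0$.

Fix $t$, and let $\psi$ be the envelope of Lemma \ref{envelope} for $\phi(t)$. By
uniqueness for \eqref{flow}, $\phi(t)$ is $G$-invariant, and hence so is $\psi$.
Proposition \ref{alpha} and Lemma \ref{envelope} yield
\[
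\int_Xe^{-\frac98\phi}\,\omega^2\leq\int_Xe^{-\frac34\psi}\,\omega^2
\leq Ce^{-\frac34\sup\psi}\leq Ce^{-\frac98\mathcal E(\phi)}\leq Ce^{-\frac98c_0}.
\qedhere
\]
\end{proof}

In view of Theorem \ref{PSS}, the Main Theorem is now reduced to checking
Property (Con).

\section{The case of four points blown up}\label{four}

Let $X$ be the blow-up of the points $P_1,\dots,P_4=[1,\pm1,\pm1]$, with
exceptional curves $E_1,\dots,E_4$. Projection from $P_i$ defines a holomorphic
map $\pi_i:X\to\PP^1$. Its fibers have anticanonical degree $3-1=2$, so it is a
pencil of conics. The next two lemmas establish Property (Con) for $\Aut(X)$, and
with it part (i) of Theorem \ref{main}.

\begin{lemma}\label{coords}
At every point $x\in X$, two of the maps $\pi_i$ form a system of local
coordinates.
\end{lemma}

\begin{proof}
Suppose that $x$ lies on no $E_i$. The $P_i$ are not collinear, so two of the
lines joining them to $x$ are distinct, and we take the corresponding projections.

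If $x\in E_i$, choose $j\neq i$ such that $x$ is not the direction of the line
$P_iP_j$. Take affine coordinates $(s,t)$ centered at $P_i$ in which $P_j$ is the
point at infinity of the $t$-axis. Then $(\pi_j,\pi_i)=(s,t/s)$ is the standard
chart of the blow-up, and it contains $x$.
\end{proof}

\begin{lemma}\label{klein}
If $d\pi_i(x)\neq0$, then there is $\sigma\in\Aut(X)$ with
$\pi_i\circ\sigma=\pi_i$ and $\sigma(x)\neq x$.
\end{lemma}

\begin{proof}
The sign changes of the coordinates of $\PP^2$ permute the four points, so they
lift to a subgroup $H\cong\ZZ_2^2$ of $\Aut(X)$. They preserve each conic through
the four points, as these conics are
$\mu_0Z_0^2+\mu_1Z_1^2+\mu_2Z_2^2=0$ with $\mu_0+\mu_1+\mu_2=0$.

Next, take coordinates $Y_k$ in which $P_i=[1,1,1]$ and the other three points are
the coordinate points. The Cremona involution $[Y_1Y_2,Y_0Y_2,Y_0Y_1]$ is an
automorphism of the blow-up of the coordinate points. It fixes $P_i$, so it lifts
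to an involution $\tau$ of $X$. Since $\tau$ exchanges the lines through $P_i$
with the conics through all four points, every element $\sigma$ of
$\tau H\tau\cong\ZZ_2^2$ satisfies $\pi_i\circ\sigma=\pi_i$.

Suppose that all three involutions in $\tau H\tau$ fix $x$. Each acts nontrivially
on $T_xX$, because an automorphism of finite order can be linearized at a fixed
point. Each also fixes the nonzero covector $d\pi_i(x)$. So each has eigenvalues
$1,-1$ and determinant $-1$. This is impossible, since the product of two of them
is the third.
\end{proof}

\section{The case of five points blown up}\label{five}

Let $X\subset\PP^4$ be given by \eqref{quadrics}, and let $x\in X$. Choose $i$
with $Z_i(x)\neq0$, and let $\sigma\in\ZZ_2^4$ change the sign of $Z_i$. Omitting
the coordinate $Z_i$ defines a map
\[
\pi:X\to Q=\Big\{\sum_{k\neq i}(\lambda_k-\lambda_i)Z_k^2=0\Big\}\subset\PP^3 .
\]
This is the double cover $Z_i^2=-\sum_{k\neq i}Z_k^2$ of $Q$, with covering
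involution $\sigma$. As $Z_i(x)\neq0$, the map $\pi$ is a local biholomorphism at
$x$, and $\sigma(x)\neq x$.

The $\lambda_k$ are distinct, so $Q$ is a smooth quadric
$\PP^1\times\PP^1$, and we can write $\pi=(f_1,f_2)$. The fibers of $f_1$ and
$f_2$ are preimages of lines and $-K_X=\pi^*\mathcal O_Q(1)$, so these fibers have
anticanonical degree $2$. Thus Property (Con) holds with
$\sigma_1=\sigma_2=\sigma$. This proves part (ii) of Theorem \ref{main}. \qed

\section{Comments on other cases}\label{comments}

\subsection{Three points blown up}
The method of \cite{Heier} does not reach this surface, but Criterion \ref{crit}
does. Blow up the three coordinate points, and let $G$ be the finite group
generated by the sign changes, the permutations of the coordinates and the Cremona
involution. Lemma \ref{coords} holds with the same proof. In the affine
coordinates $[s,t,1]$, the projection $(s,t)\mapsto t$ is preserved by the
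subgroup $\ZZ_2^2\subset G$ generated by $(s,t)\mapsto(-s,t)$ and
$(s,t)\mapsto(t/s,t)$. By symmetry, each of the other two projections is also
preserved by such a subgroup. The last paragraph of the proof of
Lemma \ref{klein} now gives Property (Con), so the conclusion of
Theorem \ref{main} holds for this pair $(X,G)$.

\subsection{Initial metrics without symmetry}
The groups above are finite, so invariant K\"ahler forms in $c_1(X)$ exist by
averaging. Theorem \ref{main} therefore produces a K\"ahler-Einstein metric on
each of the surfaces. On a Fano manifold that has such a metric, the flow starting
at any K\"ahler form in $c_1(X)$ converges smoothly and exponentially fast to a
K\"ahler-Einstein metric. This is the theorem of Perelman and Tian-Zhu \cite{TZ},
in the form stated in \cite[Theorem 1]{GPS}. Hence the conclusion of
Theorem \ref{main} holds for all initial metrics in $c_1(X)$. Their theorem is
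used only for this extension.

\end{document}
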